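# Sun duality and Baillon's theorem for arbitrary bi-continuous semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruse and Schwenninger developed a sun dual theory for bi-continuous semigroups under two hypotheses on the space and one on the resolvent parameter. Their aim was a bi-continuous version of the refined Baillon theorem. We remove all three hypotheses from their main theorems and add a de Pagter criterion for sun reflexivity. We then prove a Baillon theorem for all bi-continuous semigroups and determine exactly the spaces on which the refined theorem holds. Finally, we determine all possible pairs of spectra of a generator and its sun dual, which answers their question on the resolvent parameter negatively.

## 1. Introduction

### 1.1 Setting

All spaces are complex. A *Saks space* is a Banach space $X$ with a coarser Hausdorff locally convex topology $\tau$, generated by seminorms whose supremum is the norm. We always assume that bounded $\tau$-Cauchy sequences converge.

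The mixed topology $\gamma$ is then locally convex and sequentially complete, and agrees with $\tau$ on bounded sets. A sequence is $\gamma$-convergent if and only if it is bounded and $\tau$-convergent. A linear functional is $\gamma$-continuous if and only if it is $\tau$-continuous on the unit ball [3, §I.1]. For linear maps between Saks spaces, *sequentially continuous* refers to the mixed topologies. Such maps are bounded.

A semigroup $T$ of bounded operators is *bi-continuous* [11] if its orbits are $\gamma$-continuous and $T(t)x_n\to0$ in $\gamma$, locally uniformly in $t$, whenever $x_n\to0$ in $\gamma$. Its generator $A$ is the $\gamma$-derivative at $0$. Integrals are $\gamma$-Riemann integrals. Put
$$V_hx=\frac1h\int_0^hT(s)x\,ds,\qquad X_c=\{x:\|T(t)x-x\|\to0\},$$
$$\operatorname{Fav}(T)=\{x:\|T(t)x-x\|=O(t)\text{ as }t\downarrow0\}.$$

Let $X^\circ$ be the space of sequentially continuous linear functionals. Following [9], put
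$$X^\bullet=\{\varphi\in X^\circ:\|T(t)'\varphi-\varphi\|\to0\},\qquad \|x\|^\bullet=\sup\{|\varphi(x)|:\varphi\in X^\bullet,\ \|\varphi\|\le1\},$$
and $B^\bullet=\{x:\|x\|^\bullet\le1\}$. Both $X^\circ$ and $X^\bullet$ are closed $T'$-invariant subspaces of $X'$. On $X^\bullet$ the adjoints form a $C_0$-semigroup $T^\bullet$, with generator $A^\bullet$ and classical sun dual $X^{\bullet\bullet}$. Let $j:X\to (X^\bullet)'$ be the evaluation map. The space $X$ is *$\bullet$-reflexive* if $jX_c=X^{\bullet\bullet}$.

As in [10], $T$ has *C-maximal regularity* if, for every $r>0$ and every $\gamma$-continuous $f:[0,r]\to X$, the function $(T*f)(t)=\int_0^tT(t-s)f(s)\,ds$ takes values in $D(A)$ and $A(T*f)$ is $\gamma$-continuous.

### 1.2 Known results

Extending work of van Neerven [13], Kruse and Schwenninger [9] proved the following (numbering as in the arXiv version):

- the norms $\|\cdot\|^\bullet$ and $\|\cdot\|$ are equivalent (Theorem 4.3);
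- an approximation criterion for membership in $\operatorname{Fav}(T)$ (Theorem 6.9);
- $\operatorname{Fav}(T)=D(A)$ if and only if $R(\lambda,A)B^\bullet$ is (sequentially) $\gamma$-closed (Theorem 6.10);
- for $\bullet$-reflexive $X$, compactness criteria for surjectivity of $j$ (Theorem 6.12).

They assume that $X$ is *Mazur*, meaning $X^\circ=(X,\gamma)'$. They also assume that $X$ is *d-consistent*: the unit ball of $X^\circ$ is $\sigma(X^\circ,X)$-sequentially complete, and bounded $\sigma(X^\circ,X)$-null sequences are $\tau$-equicontinuous on bounded sets. This is restrictive. A dual space $E'$ with its weak* topology can be d-consistent only if $E$ has the Schur property. Moreover, they require $\lambda\in\rho(A)$ to satisfy
$$R(\lambda,A)'X^\bullet\subset D(A^\bullet),\tag{R}$$
and they ask whether (R) is automatic.

Their motivation comes from two theorems on $C_0$-semigroups with C-maximal regularity. Baillon [2] showed that $A$ is bounded unless $X$ contains $c_0$. Jacob, Schwenninger and Wintermayr [8] showed that $A$ is bounded if $\operatorname{Fav}(T)=D(A)$. The bi-continuous version of this *refined Baillon theorem* is left open in [9].

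The sequel [10] observes that Baillon's conclusion fails for a multiplication semigroup on $\ell^\infty$, and asks for a substitute on non-normable spaces. Recent extensions [1, 14] concern $C_0$-semigroups on Banach spaces. I know of no earlier answer for bi-continuous semigroups.

### 1.3 New results

**Theorem A.** *Let $T$ be any bi-continuous semigroup, let $\lambda\in\rho(A)$ be arbitrary, and put $R=R(\lambda,A)$.*

*(a) $\|x\|^\bullet\le\|x\|\le\kappa\|x\|^\bullet$, where $\kappa=\liminf_{h\downarrow0}\|V_h\|\le\limsup_{t\downarrow0}\|T(t)\|$.*

*(b) The following are equivalent:*

1. *$x\in\operatorname{Fav}(T)$;*
2. *$Ry_n\to x$ in norm for some bounded sequence $(y_n)$;*
3. *$R^{k+1}y_n\to R^kx$ in $\sigma(X,X^\bullet)$ for some integer $k\ge0$ and some bounded sequence $(y_n)$;*
4. *$jx\in D((A^\bullet)')$.*

*(c) $\operatorname{Fav}(T)=D(A)$ is equivalent to each of the following properties of $RB^\bullet$: norm closed; sequentially $\gamma$-closed; $\sigma(X,X^\bullet)$-closed. For Mazur spaces one may add $\gamma$-closed.*

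*(d) $X$ is $\bullet$-reflexive if and only if $RB^\bullet$ is relatively $\sigma(X,X^\circ)$-compact.*

*(e) The following are equivalent:*

1. *$j$ is surjective;*
2. *$B^\bullet$ is $\sigma(X,X^\bullet)$-compact;*
3. *$RB^\bullet$ is $\sigma(X,X^\circ)$-compact;*
4. *$X$ is $\bullet$-reflexive and $\operatorname{Fav}(T)=D(A)$.*

*In (d) and (e), $\sigma(X,X^\circ)$ may be replaced by $\sigma(X,X^\bullet)$.*

Part (d) extends de Pagter's theorem [4].

Give $c_0$ its norm topology, and give $\ell^\infty$ the topology $\tau$ of coordinatewise convergence. Call a Saks space $E$ a *retract* of $X$ if there are sequentially continuous linear maps $J:E\to X$ and $P:X\to E$ with $PJ=I$.

**Theorem B.** *If a bi-continuous semigroup has C-maximal regularity, then exactly one of the following holds.*

1. *$A$ is bounded.*
2. *$X_c=X$, $\operatorname{Fav}(T)\ne D(A)$, and $c_0$ is a retract of $X$.*
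3. *$\ell^\infty$ is a retract of $X$, through maps with $Jc_0\subset X_c$ and $PX_c\subset c_0$. In particular, $X/X_c$ contains a complemented copy of $\ell^\infty/c_0$.*

When $\tau$ is the norm topology, case 3 is impossible, and we recover both classical theorems.

**Theorem C.** *Let $X$ be a Saks space.*

*(a) $X$ carries a bi-continuous semigroup with C-maximal regularity and unbounded generator if and only if $c_0$ or $\ell^\infty$ is a retract of $X$.*

*(b) The following are equivalent:*

1. *Every bi-continuous semigroup on $X$ with C-maximal regularity and $\operatorname{Fav}(T)=D(A)$ has a bounded generator.*
2. *Every bi-continuous semigroup on $X$ with C-maximal regularity satisfies $X_c=X$.*
3. *$\ell^\infty$ is not a retract of $X$.*
4. *Every $\gamma$-subseries convergent series in $X$ converges in norm.*

Thus the refined Baillon theorem holds, for every choice of $\tau$, on Banach spaces containing no copy of $\ell^\infty$. These include separable spaces and spaces of measures. It fails on $C_b(\Omega)$ with the compact-open topology for every noncompact metric space $\Omega$: a locally finite sequence of disjointly supported functions of norm one violates condition 4.

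**Theorem D.** *(a) For every bi-continuous semigroup,*
$$\partial\sigma(A)\cup\partial\sigma(A^\bullet)\subset\sigma(A)\cap\sigma(A^\bullet).$$
*A point $\lambda\in\rho(A)$ satisfies (R) if and only if $\lambda\in\rho(A^\bullet)$.*

*(b) Conversely, let $K,L$ be closed subsets of a left half-plane with $\partial K\cup\partial L\subset K\cap L$. Then some bi-continuous semigroup on a d-consistent Mazur space has $\sigma(A)=K$ and $\sigma(A^\bullet)=L$.*

So (R) is not automatic. The inclusion $\rho(A^\bullet)\subset\rho(A)$, asserted in [9, Theorem 4.7(b)], also fails. Section 7 gives simple Markov counterexamples to both.

Section 5 shows that, as in [8], C-maximal regularity together with $\operatorname{Fav}(T)=D(A)$ is equivalent to $L^\infty$-admissibility.

## 2. Preliminaries

We use these standard facts ([11]; [9, §2]). The semigroup is exponentially bounded, and we put $M=\sup_{t\le1}\|T(t)\|$. The generator is closed, its resolvent is the Laplace transform of $T$ on a right half-plane, and $X_c=\overline{D(A)}$. The space $(X,\tau)'\subset X^\circ$ is $1$-norming, so the norm is $\gamma$-lower semicontinuous.

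Each $V_h$ is sequentially continuous, commutes with $T$, and maps $X$ into $D(A)$. Moreover,
$$AV_h=h^{-1}(T(h)-I),\qquad V_hAx=AV_hx\quad(x\in D(A)).$$
As $h\downarrow0$, we have $V_hx\to x$ in $\gamma$, and in norm if $x\in X_c$. Sequentially continuous maps commute with our integrals. In particular, $V_h'$ restricts on $X^\bullet$ to the corresponding mean of $T^\bullet$.

**Lemma 1.** *We have $V_h'X^\circ\subset X^\bullet$. For $\varphi\in X^\circ$ and $\psi\in X^\bullet$,*
$$\varphi\in D(A^\bullet)\text{ and }A^\bullet\varphi=\psi\iff\varphi(Ax)=\psi(x)\text{ for all }x\in D(A).$$

*Proof.* The first assertion follows from $V_h(T(t)-I)=\frac th V_t(T(h)-I)$. For "$\Rightarrow$", differentiate $\varphi(T(t)x)$ at $0$. For "$\Leftarrow$", take $x=V_hy$. This gives $h^{-1}(T(h)'\varphi-\varphi)=V_h'\psi$, which tends to $\psi$ in norm. ∎

## 3. Proof of Theorem A

The use of the means $V_h$ follows [13] and [9].

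**(a)** Let $\varphi\in(X,\tau)'$ with $\|\varphi\|\le1$. By Lemma 1, $|\varphi(V_hx)|\le\|V_h\|\,\|x\|^\bullet$. Let $h\downarrow0$ and take the supremum over $\varphi$. The other inequality is trivial.

**(b)** For $\mu\in\mathbb C$ define
$$N_\mu(x)=\sup\{|\langle(\mu-A^\bullet)\varphi,x\rangle|:\varphi\in D(A^\bullet),\ \|\varphi\|\le1\}.$$
This function is $\sigma(X,X^\bullet)$-lower semicontinuous. It is finite exactly when $jx\in D((A^\bullet)')$. By Lemma 1 and the density of $D(A^\bullet)$,
$$N_\mu(x)=\|(\mu-A)x\|^\bullet\qquad(x\in D(A)).\tag{1}$$
For $\varphi\in X^\bullet$ we have $\varphi(T(h)x-x)=h\langle A^\bullet V_h'\varphi,x\rangle$. Hence, by (a),
$$\|T(h)x-x\|\le\kappa Mh\,N_0(x)\qquad(0<h\le1).\tag{2}$$
This proves 4⇒1.

For 1⇒2, take $y_n=(\lambda-A)V_{1/n}x$. This sequence is bounded, and $Ry_n=V_{1/n}x\to x$ in norm. The implication 2⇒3 is trivial.

Assume 3, and let $\varphi\in D((A^\bullet)^{k+1})$. Repeated use of Lemma 1 gives
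$$\varphi(y_n)=\langle(\lambda-A^\bullet)^{k+1}\varphi,R^{k+1}y_n\rangle\longrightarrow\langle(\lambda-A^\bullet)^{k+1}\varphi,R^kx\rangle=\langle(\lambda-A^\bullet)\varphi,x\rangle.$$
These $\varphi$ form a core for $A^\bullet$. So $N_\lambda(x)\le\sup_n\|y_n\|$, which gives 4.

**(c)** Suppose $\operatorname{Fav}(T)=D(A)$. By (b) and (1), $RB^\bullet=\{N_\lambda\le1\}$, which is $\sigma(X,X^\bullet)$-closed. A $\sigma(X,X^\bullet)$-closed set is sequentially $\gamma$-closed, and is $\gamma$-closed if $X$ is Mazur. Either property implies norm closedness.

Conversely, suppose $RB^\bullet$ is norm closed. By (b), every $x\in\operatorname{Fav}(T)$ lies in a multiple of $RB^\bullet$, hence in $D(A)$. The inclusion $D(A)\subset\operatorname{Fav}(T)$ always holds.

**(d)** For large $c$, the $\sigma(X,X^\bullet)$-closed set
$$F_c=\{x:\|x\|^\bullet\le c,\ N_0(x)\le c\}$$
contains $RB^\bullet$. By (2), $\|V_hx-x\|\to0$ uniformly on $F_c$. So every $\varphi\in X^\circ$ is a uniform limit on $F_c$ of the functionals $V_h'\varphi\in X^\bullet$. Therefore $\sigma(X,X^\circ)$ and $\sigma(X,X^\bullet)$ agree on $F_c$, and we may work with the latter.

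Fix $\mu\in\rho(A)\cap\rho(A^\bullet)$. Each of $RB^\bullet$ and $R(\mu,A)B^\bullet$ lies in a multiple of the other, so it suffices to treat $\mu$. Put $Q=R(\mu,A^\bullet)'$. This operator is injective and weak* continuous, and $Qj=jR(\mu,A)$ by Lemma 1.

By the bipolar theorem, $jB^\bullet$ is weak* dense in the unit ball $W$ of $(X^\bullet)'$. Hence
$$\overline{jR(\mu,A)B^\bullet}^{\,w^*}=QW.\tag{3}$$
Thus $R(\mu,A)B^\bullet$ is relatively compact if and only if $\operatorname{ran}Q\subset jX$.

Now $jX$ is norm closed by (a), and $\overline{\operatorname{ran}Q}=X^{\bullet\bullet}$ by [13, Theorem 1.3.1]. So the condition says $X^{\bullet\bullet}\subset jX$. Finally, $T^\bullet(t)'j=jT(t)$ and (a) give $X^{\bullet\bullet}\cap jX=jX_c$.

**(e)** By (c) and (d), conditions 3 and 4 are equivalent for every $\lambda$. So we may take $\lambda=\mu$. By (3), condition 3 then says $QjB^\bullet=QW$, that is, $jB^\bullet=W$. Since $\|jx\|=\|x\|^\bullet$, this is equivalent to 1. Since $jB^\bullet$ is weak* dense in the compact set $W$, it is also equivalent to 2. ∎

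## 4. Proofs of Theorems B and C

The proof in [8] uses embedding results of Bourgain and Rosenthal, which [9] identifies as the obstacle to a bi-continuous version. Lemma 3 replaces them.

### 4.1 Three lemmas on series

**Lemma 2.** *If $\sum x_n$ is $\gamma$-subseries convergent, then $Ja=\sum a_nx_n$ defines a sequentially continuous map $J:\ell^\infty\to X$.*

*Proof.* Let $p$ be a $\gamma$-continuous seminorm. Subseries convergence implies
$$\eta_k:=\sup\Big\{p\Big(\sum_{n\in F}x_n\Big):F\subset[k,\infty)\text{ finite}\Big\}\to0.$$
By convexity, $p(\sum_{n=k}^la_nx_n)\le4\eta_k\|a\|_\infty$. So the series converges uniformly on bounded subsets of $\ell^\infty$, which gives both assertions. ∎

**Lemma 3.** *Let $u_n\in D(A)$ and $\sum\|u_n\|<\infty$. Suppose $u(a)=\sum a_nu_n\in D(A)$ for every $a\in\ell^\infty$. Then $\sum Au_n$ is $\gamma$-subseries convergent.*

*Proof.* Fix $\varphi\in X^\circ$. Since $AV_{1/k}$ is bounded, the sequence $\xi^k=(\varphi(V_{1/k}Au_n))_n$ lies in $\ell^1$. For $a\in\ell^\infty$,
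$$\sum_na_n\xi_n^k=\varphi(V_{1/k}Au(a))\longrightarrow\varphi(Au(a))\qquad(k\to\infty).$$
The space $\ell^1$ is weakly sequentially complete. So $(\xi^k)$ converges weakly to its coordinatewise limit $(\varphi(Au_n))_n$, and
$$\sum_na_n\varphi(Au_n)=\varphi(Au(a)).$$
Thus every subseries of $\sum Au_n$ converges weakly in $(X,\gamma)$. By the Orlicz–Pettis theorem [12], weak subseries convergence in a Hausdorff locally convex space implies subseries convergence. ∎

The next lemma is a variant of the classical argument of Rosenthal and Diestel–Faires [5, §I.4].

**Lemma 4.** *Suppose $\|\sum_{n\le N}a_nx_n\|\le C\|a\|_\infty$ for all $N$ and $a$. Let $(\varphi_n)$ be bounded in $X^\circ$, with $|\varphi_n(x_n)|\ge\delta>0$. After passing to a subsequence, there is a sequentially continuous $P:X\to\ell^\infty$ with*
$$Px_n=e_n,\qquad\|Px\|\le\tfrac2\delta\sup_n|\varphi_n(x)|.$$
*If $\varphi_n\to0$ pointwise on a subspace $Y$ containing all $x_n$, then $PY\subset c_0$.*

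*Proof.* The matrix $(|\varphi_n(x_m)|)$ has bounded row sums. Rosenthal's lemma [5, Lemma I.4.1] gives a subsequence along which $\sum_{m\ne n}|\varphi_n(x_m)|\le\delta/2$ for all $n$.

Let $D$ be the operator on $\ell^\infty$ with matrix $(\varphi_n(x_m))$, and let $\Delta$ be its diagonal part. Then $D=\Delta(I+E)$ with $\|E\|\le1/2$. The operators $\Delta^{-1}$ and $E$ are sequentially continuous, and such operators form a norm-closed algebra. By the Neumann series, $D^{-1}$ is sequentially continuous and has norm at most $2/\delta$.

Put $Px=D^{-1}(\varphi_n(x))_n$. Under the last hypothesis, the columns of $D$ lie in $c_0$. So $E$, and hence $D^{-1}$, leaves $c_0$ invariant. ∎

### 4.2 Smoothing

For a $\gamma$-continuous $g:[0,t]\to X$, extended by zero, put
$$\mathcal Ig=\int_0^\infty T(s)g(s)\,ds,\qquad g_\varepsilon(s)=\frac1\varepsilon\int_{s-2\varepsilon}^{s-\varepsilon}g(\sigma)\,d\sigma\qquad(0<\varepsilon\le t).$$
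The function $g_\varepsilon$ is norm continuous and supported in $[\varepsilon,3t]$. We have $\sup p(g_\varepsilon)\le\sup p(g)$ when $p$ is the norm or a $\gamma$-continuous seminorm.

Fubini's theorem, applied after testing with $X^\circ$, gives $\mathcal Ig_\varepsilon=T(\varepsilon)V_\varepsilon\mathcal Ig$. Consequently, if $\mathcal Ig\in D(A)$, then
$$A\mathcal Ig_\varepsilon=T(\varepsilon)V_\varepsilon A\mathcal Ig\in X_c,\qquad A\mathcal Ig_\varepsilon\to A\mathcal Ig\ \text{ in }\gamma\text{ as }\varepsilon\downarrow0.\tag{4}$$

### 4.3 Proof of Theorem B

Cases 1 and 2 are incompatible, and both imply $X_c=X$. In case 3, $J$ and $P$ induce maps $\ell^\infty/c_0\to X/X_c\to\ell^\infty/c_0$ whose composition is the identity. So the three cases exclude each other.

Maximal regularity gives $\mathcal If\in D(A)$ for every $\gamma$-continuous $f$ on $[0,1]$. By the closed graph theorem,
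$$\|A\mathcal If\|\le C\|f\|_\infty\quad\text{for norm-continuous }f:[0,1]\to X.\tag{5}$$
Also $T(t)X\subset D(A)$ for $t>0$, because $(T*T(\cdot)x)(t)=tT(t)x$.

**Step 1: a construction.** The use of disjointly supported forcing terms goes back to Baillon [2]; see also [6]. Suppose we are given sequences with
$$\|y_n\|\le1,\qquad t_n\to0,\qquad\|T(t_n)y_n-y_n\|>\delta>0.\tag{6}$$
Put
$$f_n=(1_{[0,t_n]}y_n)_{\varepsilon_n},\qquad u_n=\mathcal If_n,\qquad x_n=Au_n\in X_c.$$
By (4) and lower semicontinuity of the norm, we can choose $\varepsilon_n\le t_n$ so that $\|x_n\|>\delta$.

Pass to a subsequence with $3t_1\le1$ and $3t_{n+1}<\varepsilon_n$. The $f_n$ then have disjoint supports, and $\sum\|u_n\|\le3M\sum t_n<\infty$. By (5),
$$\Big\|\sum_{n\le N}a_nx_n\Big\|\le C\|a\|_\infty.\tag{7}$$

Let $h_n=\|u_n\|^{1/2}$, so that $h_n\to0$. For large $n$,
$$\|V_{h_n}x_n\|=h_n^{-1}\|T(h_n)u_n-u_n\|\le(M+1)h_n.$$
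Choose $\psi_n\in(X,\tau)'$ with $\|\psi_n\|\le1$ and $|\psi_n(x_n)|>\delta$, and define
$$\varphi_n=\psi_n\circ(I-V_{h_n})\in X^\circ.$$
Then $|\varphi_n(x_n)|>\delta/2$ for large $n$, and $\varphi_n\to0$ pointwise on $X_c$. After passing to a further subsequence, Lemma 4 gives $P$ with $Px_n=e_n$ and $PX_c\subset c_0$.

Suppose in addition that
$$\sum a_nu_n\in D(A)\quad\text{for all }a\in\ell^\infty.\tag{8}$$
Lemmas 3 and 2 then give a sequentially continuous $J:\ell^\infty\to X$ with $Je_n=x_n$. Sequential continuity yields $PJ=I$, and boundedness of $J$ yields $Jc_0\subset X_c$. So (8) implies case 3.

**Step 2: strong continuity.** From now on assume that cases 1 and 3 both fail. We claim that
$$\|T(t_n)y_n-y_n\|\to0\quad\text{whenever }t_n\to0\text{ and }y_n\to0\text{ in }\gamma.\tag{9}$$
Otherwise, after scaling and passing to a subsequence, (6) holds for a $\gamma$-null sequence $(y_n)$. For every $a\in\ell^\infty$, the function $f=\sum a_nf_n$ from Step 1 is then $\gamma$-continuous, including at $0$. Hence $\sum a_nu_n=\mathcal If\in D(A)$. This is (8), a contradiction.

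Apply (9) to $y_n=T(t_n)x-x$, where $x\in X$ and $t_n\downarrow0$. We obtain
$$\|x-2T(t_n)x+T(2t_n)x\|\to0.$$
Thus $x\in\overline{D(A)}$, and $X_c=X$.

**Step 3: the Favard space.** Since $A$ is unbounded, $\|T(t)-I\|$ does not tend to $0$. Indeed, otherwise some $V_h$ would be invertible, giving $D(A)=X$. So there are sequences satisfying (6), and we apply Step 1 to them.

By (7) and Theorem A(b), every sum $\sum a_nu_n$ with $a\in\ell^\infty$ lies in $\operatorname{Fav}(T)$. Since (8) fails, $\operatorname{Fav}(T)\ne D(A)$.

**Step 4: the retract.** By (7), $Je_n=x_n$ defines a bounded map $J:c_0\to X$. The map $P$ takes $X=X_c$ into $c_0$, and $PJ=I$. It remains to show that $\|Pz_k\|\to0$ when $z_k\to0$ in $\gamma$.

If not, the estimate in Lemma 4 gives $\eta>0$ and indices $n_k$ with $|\varphi_{n_k}(z_k)|>\eta$ along a subsequence. Since each $\varphi_n$ lies in $X^\circ$, we have $n_k\to\infty$. But then
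$$\eta<\|z_k-V_{h_{n_k}}z_k\|\le\sup_{s\le h_{n_k}}\|T(s)z_k-z_k\|,$$
which contradicts (9). So case 2 holds. ∎

### 4.4 Proof of Theorem C

On $E=c_0$ or $E=\ell^\infty$, consider Kato's example $S(t)a=(e^{-nt}a_n)_n$; see [8, 10]. Its generator $A_S$ is multiplication by $(-n)$ on the maximal domain.

For $\gamma$-continuous $f=(f_n)$, the $n$-th coordinate of $A_S(S*f)(t)$ is
$$-\int_0^tne^{-n(t-s)}f_n(s)\,ds.$$
It is continuous in $t$ and bounded by $\sup_s|f_n(s)|$. These bounds are bounded in $n$, and tend to $0$ when $E=c_0$. So $S$ has C-maximal regularity on both spaces. On $\ell^\infty$, taking coordinatewise limits of difference quotients shows $\operatorname{Fav}(S)=D(A_S)$.

If $E$ is a retract of $X$, put
$$T(t)=I-JP+JS(t)P.$$
This is a bi-continuous semigroup with $PT(t)=S(t)P$ and $T(t)-I=J(S(t)-I)P$. Therefore
$$D(A)=P^{-1}D(A_S),\qquad\operatorname{Fav}(T)=P^{-1}\operatorname{Fav}(S),\qquad A(T*f)=JA_S(S*Pf).$$
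So $T$ has C-maximal regularity, and $A$ is unbounded since $AJe_n=-nJe_n$. For $E=\ell^\infty$ we also have $\operatorname{Fav}(T)=D(A)$ and $J(1,1,\dots)\notin X_c$. Together with Theorem B, this proves (a) and the equivalence of conditions 1–3 in (b).

If $\ell^\infty$ is a retract, then $\sum Je_n$ violates condition 4. Conversely, suppose 4 fails. Taking disjoint blocks of an offending series, we obtain a $\gamma$-subseries convergent series $\sum x_n$ with $\|x_n\|>\delta>0$. Choose $\varphi_n\in(X,\tau)'$ with $\|\varphi_n\|\le1$ and $|\varphi_n(x_n)|>\delta$. Along a subsequence, Lemmas 2 and 4 give $J$ and $P$ with $PJ=I$. ∎

## 5. Equivalent forms of the hypotheses

For $C_0$-semigroups, part (a) below is due to Travis [15], and part (b) is contained in [8]. For locally convex spaces, [10] proves a version of (a) under additional topological assumptions. We extend $\mathcal I$ by continuity from step functions to the Bochner space $L^1(0,1;X)$.

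**Proposition 5.** *Let $T$ be bi-continuous.*

*(a) If $\mathcal If\in D(A)$ for every $\gamma$-continuous $f$ on $[0,1]$, then $T$ has C-maximal regularity.*

*(b) The following are equivalent:*

1. *$\operatorname{Fav}(T)=D(A)$, and $T$ has C-maximal regularity;*
2. *$\operatorname{Fav}(T)=D(A)$, and $\mathcal If\in D(A)$ for every norm-continuous $f$ on $[0,1]$;*
3. *$\mathcal If\in D(A)$ for every $f\in L^\infty(0,1;X)$.*

*Proof.* (a) Extending functions by constants and splitting long intervals gives the hypothesis on every interval $[0,r]$. So $T*f$ takes values in $D(A)$, and $T(t)X\subset D(A)$ for $t>0$. Hence $A^2T(t)=(AT(t/2))^2$ is bounded, and $AV_hT(t)\to AT(t)$ in operator norm. Thus $AT(t)$ is sequentially continuous.

Let $g_k$ be $\gamma$-continuous functions on $[0,r]$ tending to $0$ uniformly in $\gamma$. They are uniformly bounded in norm. We claim that $A\mathcal Ig_k\to0$ in $\gamma$. If not, we may assume $p(A\mathcal Ig_k)>2\delta>0$ for all $k$, for some $\gamma$-continuous seminorm $p$.

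Given $0<t<r$, choose a continuous $\theta:[0,r]\to[0,1]$ equal to $1$ on $[0,t/2]$ and to $0$ on $[t,r]$. Then
$$A\mathcal I((1-\theta)g_k)=AT(t/2)\int_{t/2}^rT(s-t/2)(1-\theta(s))g_k(s)\,ds\to0\quad\text{in }\gamma.$$
By (4), for every large $k$ there is $\varepsilon\le t$ with $p(A\mathcal I((\theta g_k)_\varepsilon))>\delta$.

Repeat this with $t\to0$ and $k\to\infty$. We obtain functions $f_n$ supported as in Step 1 of §4.3, tending to $0$ uniformly in $\gamma$, with $p(A\mathcal If_n)>\delta$. Every sum $\sum a_nf_n$ with $a\in\ell^\infty$ is $\gamma$-continuous. By Lemma 3, $\sum A\mathcal If_n$ converges in $\gamma$, a contradiction.

Now let $f$ be $\gamma$-continuous on $[0,r]$, and put $g^t(s)=f(\max(t-s,0))$ for $s\in[0,r]$. Then
$$A(T*f)(t)=A\mathcal Ig^t-(T(r)-T(t))f(0).$$
This is $\gamma$-continuous in $t$, by the claim and the uniform continuity of $f$.

(b) The implication 1⇒2 is clear. Assume 2, so that (5) holds. Every $f\in L^\infty$ is an $L^1$-limit of uniformly bounded norm-continuous functions $f_k$. Every $\gamma$-continuous $f$ is a uniform $\gamma$-limit of its piecewise linear interpolants $f_k$. In both cases $\mathcal If_k\to\mathcal If$ in $\gamma$, with bounded graph norms. Theorem A(b) gives $\mathcal If\in\operatorname{Fav}(T)=D(A)$. This proves 3 and, by (a), also 1.

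Assume 3, and let $x\in\operatorname{Fav}(T)$. Put $w_t=T(t)V_tx$. Since $V_{2t}=\frac12(I+T(t))V_t$,
$$w_{2t}-w_t=\int_t^{2t}T(s)z_t\,ds,\qquad z_t=\frac{T(t)x+T(2t)x-2x}{2t}.$$
The $z_t$ are bounded for $t\le1$, and $w_t\to x$ in norm. Summing over $t=2^{-n}$, $n\ge1$, gives $w_1-x=\mathcal If$ for some $f\in L^\infty$. So $x\in D(A)$, which proves 2. ∎

## 6. Proof of Theorem D

### 6.1 Part (a)

Let $\lambda\in\rho(A^\bullet)$ and $x\in D(A)$. By Lemma 1, $\varphi(x)=\langle R(\lambda,A^\bullet)\varphi,(\lambda-A)x\rangle$ for all $\varphi\in X^\bullet$. By Theorem A(a), $\lambda-A$ is bounded below.

If $\lambda\in\rho(A)$, then
$$R(\lambda,A)'(\lambda-A^\bullet)\varphi=\varphi\qquad(\varphi\in D(A^\bullet)),\tag{10}$$
so $\lambda-A^\bullet$ is bounded below.

Thus every approximate eigenvalue of either operator belongs to both spectra. Boundary points of the spectrum of a closed operator are approximate eigenvalues [7, Proposition IV.1.10]. This proves the inclusion.

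For $\lambda\in\rho(A)$ we have
$$\lambda\in\rho(A^\bullet)\iff\text{(R)}\iff R(\lambda,A)'X^\bullet\subset X^\circ.\tag{11}$$
The forward implications follow from (10). If the last condition holds and $\psi\in X^\bullet$, then Lemma 1 shows that $\varphi=R(\lambda,A)'\psi$ lies in $D(A^\bullet)$ and solves $(\lambda-A^\bullet)\varphi=\psi$. With (10), this gives $\lambda\in\rho(A^\bullet)$.

### 6.2 Part (b)

If $K\cap L=\emptyset$, then both sets are empty, and the nilpotent shift on $L^2(0,1)$ works. Otherwise put $F=K\cap L$.

For each closed set $G\supset F$ in a left half-plane with $\partial G\subset F$, we construct generators $A_0,A_1$ with
$$(\sigma(A_0),\sigma(A_0^\bullet))=(G,F),\qquad(\sigma(A_1),\sigma(A_1^\bullet))=(F,G).$$
The direct sum of $A_0$ for $G=K$ and $A_1$ for $G=L$ then proves the theorem.

**An invariant subspace.** On $Z=C_0(F)$, let $S(t)$ be multiplication by $e^{tz}$. Its generator $N$ has spectrum $F$, consisting of approximate eigenvalues. Write $R_\lambda=R(\lambda,N)$.

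The set $U=G\setminus F$ is open, and its boundary lies in $F$. Let $\widetilde H$ consist of the functions in $C_0(G)$ that are holomorphic on $U$. By the maximum principle, restriction maps $\widetilde H$ isometrically onto a closed $S$-invariant subspace $H\subset Z$. For $\lambda\notin F$,
$$R_\lambda H\subset H\iff\lambda\notin G.\tag{12}$$

The implication "$\Leftarrow$" is clear. For $\lambda\in U$, take $g(z)=(\mu-z)^{-1}$ with $\mu\notin G$. If $R_\lambda g$ had an extension $f\in\widetilde H$, then $(\lambda-z)gf-g^2\in\widetilde H$ would vanish on $F$ but not at $\lambda$. This is impossible.

**The spaces.** Put $d(f)=\operatorname{dist}(f,H)$, and let operators on $Z$ act coordinatewise on $\ell^\infty(Z)$. Define
$$X_0=\{x\in\ell^\infty(Z):d(x_n)\to0\},$$
$$X_1=\{x\in\ell^\infty(Z):\sup_nd(S(t)x_n-x_n)\to0\text{ as }t\downarrow0\}.$$
Then $\ell^\infty(H)+c_0(Z)\subset X_0\subset X_1$. Give both spaces the supremum norm and the topology $\tau$ generated by
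$$p_k(x)=\max\{\|x_1\|,\dots,\|x_k\|,\ \sup_nd(x_n)\}.$$

A bounded $\tau$-Cauchy sequence converges coordinatewise, and uniformly modulo $H$. Both defining conditions pass to such limits. So $X_0$ and $X_1$ are Saks spaces. They are Mazur because $\tau$ is metrizable.

We have $p_k(S(t)x)\le\|S(t)\|p_k(x)$ and $p_k(S(t)x-x)\to0$ on both spaces. Hence $S$ is bi-continuous on each $X_i$. Let $A_i$ be its generator.

**d-consistency.** It suffices to show that every pointwise Cauchy sequence $(\varphi_m)$ in the unit ball of $X_i^\circ$ is $\tau$-equicontinuous on the unit ball of $X_i$. We use Saks's category argument.

The unit ball $B_H$ of $\ell^\infty(H)$ is completely metrizable for $\tau$, and its finitely supported elements are dense. Put $W_k=\{y\in B_H:y_1=\dots=y_k=0\}$. Given $0<\varepsilon<1$, the closed sets
$$\{y\in B_H:|(\varphi_m-\varphi_l)(y)|\le\varepsilon\text{ for all }m\ge l\},\qquad l\in\mathbb N,$$
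cover $B_H$. By Baire's theorem, one of them contains $y^0+W_k$ for some $k$ and some $y^0$ supported in the first $k$ coordinates.

For that $l$, we get $|\varphi_m-\varphi_l|\le2\varepsilon$ on $W_k$ for $m\ge l$. Enlarging $k$ and using continuity of $\varphi_1,\dots,\varphi_l$, we obtain $|\varphi_m|\le3\varepsilon$ on $W_k$ for all $m$. If $\|x\|\le1$ and $p_k(x)<\varepsilon$, then $x$ lies within norm distance $\varepsilon$ of $2W_k$. So $|\varphi_m(x)|\le7\varepsilon$ for all $m$, as required.

**The spectra of $A_0$ and $A_1$.** By the Laplace transform, $R(\mu,A_i)=R_\mu$ for large $\mu$. So $A_i$ is the part in $X_i$ of the coordinatewise operator $N$. Using the first coordinate, every point of $F$ is an approximate eigenvalue of $A_i$. By §6.1, $F\subset\sigma(A_i)\cap\sigma(A_i^\bullet)$.

A point $\lambda\notin F$ belongs to $\rho(A_i)$ exactly when $R_\lambda X_i\subset X_i$. For $X_0$, this holds if and only if $R_\lambda H\subset H$, with necessity seen on constant sequences. So $\sigma(A_0)=G$ by (12). For $X_1$ it always holds, since $\|(S(t)-I)R_\lambda\|=O(t)$. So $\sigma(A_1)=F$.

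**The spectrum of $A_0^\bullet$.** The truncations of each $x\in X_0$ converge to $x$ in $\gamma$. Hence restriction identifies $X_0^\circ$ isometrically with $c_0(Z)'=\ell^1(Z')$.

So $A_0^\bullet$ is the classical sun dual of the generator of $S$ on $c_0(Z)$, which has spectrum $F$. Classical sun duality preserves the spectrum [13, Theorem 1.4.2]. Thus $\sigma(A_0^\bullet)=F$.

**The spectrum of $A_1^\bullet$.** For $\lambda\notin G$, the map $R_\lambda$ is $\tau$-continuous by (12). So $\lambda\in\rho(A_1^\bullet)$ by (11).

For $\lambda\in U$, choose $g\in H$ with $R_\lambda g\notin H$. The sun dual of the quotient semigroup on $Z/H$ separates points, so it contains some $\chi$ with $\chi(R_\lambda g+H)\ne0$. For a free ultrafilter $\mathcal U$ on $\mathbb N$, put
$$\varphi(x)=\lim_{\mathcal U}\chi(x_n+H).$$
Then $|\varphi|\le\|\chi\|p_1$ and $\|S(t)'\varphi-\varphi\|\to0$, so $\varphi\in X_1^\bullet$.

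Let $x^k=(0,\dots,0,g,g,\dots)$, with $k$ initial zeros. Then $x^k\to0$ in $\gamma$, but $\varphi(R_\lambda x^k)$ is a nonzero constant. So $R_\lambda'\varphi\notin X_1^\circ$, and $\lambda\in\sigma(A_1^\bullet)$ by (11). Thus $\sigma(A_1^\bullet)=G$. ∎

## 7. Concrete counterexamples

In the first two examples, $\Omega=\bigsqcup_{k\in\mathbb Z}\Omega_k$ is locally compact and $\sigma$-compact. With the compact-open topology, $X=C_b(\Omega)$ is then d-consistent and Mazur, and $X^\circ$ is the space of bounded Radon measures [9, Example 3.9(b)].

Let $\theta$ map each $\Omega_k$ into $\Omega_{k+1}$ by inclusion, and put $Af=f\circ\theta-f$. Then $e^{tA}$ is a norm-continuous, bi-continuous Markov semigroup. We have $X^\bullet=X^\circ$, and $A^\bullet+I$ is the push-forward $\theta_*$.

**Example 1: (R) fails.** Take $\Omega_k=\mathbb N$ for $k<0$ and $\Omega_k=\beta\mathbb N$ for $k\ge0$. Since $C(\beta\mathbb N)=C_b(\mathbb N)$, composition with $\theta$ is bijective. However, the range of $\theta_*$ misses the point masses on $\Omega_0\setminus\mathbb N$. So $-1\in\rho(A)\setminus\rho(A^\bullet)$.

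**Example 2: $\rho(A^\bullet)\not\subset\rho(A)$.** Take $\Omega_k=\mathbb N\cup\{\infty\}$, discrete for $k<0$ and the one-point compactification of $\mathbb N$ for $k\ge0$. Then $\theta$ is a continuous bijection of a countable Polish space, so $\theta_*$ is invertible on $X^\bullet=\ell^1(\Omega)$.

Every function $f\circ\theta$ converges along $\mathbb N\subset\Omega_{-1}$, so composition with $\theta$ is not onto. Hence $-1\in\rho(A^\bullet)\setminus\rho(A)$.

The proof of [9, Theorem 4.7(b)] assumes that a range which is not norm dense has a nonzero annihilator in $X^\circ$. Here the range is a proper norm-closed subspace that is $\gamma$-dense.

**Example 3: (R) does not imply $\gamma$-continuity of the resolvent.** This settles the other question raised after [9, Proposition 4.8]. Let $\Gamma$ be uncountable and $X=\ell^2(\Gamma)\oplus_2\ell^2(\Gamma)$. Let $\tau$ be generated by
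$$p_C(x,y)=(\|1_Cx\|^2+\|y\|^2)^{1/2},\qquad C\subset\Gamma\text{ countable}.$$
Every sequence in $X$ or $X'$ is supported in a countable set. So $\tau$-Cauchy sequences converge in norm, and $X$ is a d-consistent Mazur space with $X^\circ=X'$.

Put $A(x,y)=(0,x)$. Then $T(t)=I+tA$ is bi-continuous and $D(A^\bullet)=X'$, so (R) holds for every $\lambda\ne0$. The origin lies in the $\gamma$-closure of $\{(e_i,0):i\in\Gamma\}$, while $p_C(A(e_i,0))=1$ for all $i$ and $C$. So $R(\lambda,A)=\lambda^{-1}I+\lambda^{-2}A$ is never $\gamma$-continuous.
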